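# Universal bounds and the hierarchy of anomalous exponents for a passive scalar in an arbitrarily anisotropic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rapid-change model of passive scalar advection is studied for a velocity covariance ∝ δ(t−t′)|x−x′|^ε with arbitrary angular dependence, in any dimension d ≥ 2. At order ε, anisotropy never weakens intermittency: the leading anomalous exponent of the even structure function S_N lies between −εN(N−2)(d−1)/2d and the isotropic value −εN(N−2)/2(d+2). The flows that attain the isotropic value are characterized, and the opposite bound is asymptotically sharp for large N or d. For uniaxial anisotropy of any shape and strength, the exponents of all orders are proved to be real and to obey the hierarchy previously observed numerically. Without mirror symmetry this picture fails, and the leading exponent of any odd order N ≥ 3 can be complex. For S_2 the analysis is exact in ε. Every anisotropic correction is subleading, all exponents are real in uniaxial flows, and an arbitrarily weak anisotropy of lower symmetry can make the leading correction oscillate in ln r.

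PACS numbers: 47.27.−i, 47.10.+g, 05.10.Cc

## I. Introduction

Passive scalar advection is the best understood example of anomalous scaling in turbulence. In Kraichnan's model [1] the anomalous exponents have been obtained from zero modes [2], and from the renormalization group (RG) with the operator product expansion (OPE), through order ε³ [3]. These calculations assume an isotropic velocity.

Adzhemyan, Antonov, Hnatich and Novikov [4] considered a velocity that is uniaxially anisotropic at all scales. Their O(ε) exponents are eigenvalues of nonsymmetric matrices and depend on the anisotropy. Diagonalizing these matrices for d = 3, orders N ≤ 6 and selected families of flows, they found that the exponents keep the ordering they have in the isotropic case. They left open whether this hierarchy can break down, and whether complex eigenvalues or Jordan cells can occur. They also conjectured the form of the weak-anisotropy corrections for all N.

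Later work extended the one-loop calculation to a magnetic field [5], to compressible flow [6] and to finite correlation time [7]. In Ref. [5] the same spectrum was computed up to N = 51, and neither oscillations nor logarithms were found. To my knowledge these questions have been examined only case by case, and no estimate of the exponents uniform in the anisotropy is known. Two related results concern anisotropic flows outside perturbation theory. The stretching statistics of a smooth planar flow with square symmetry reduce to the Lamé equation [8]. The second-order spectrum has been established, up to logarithms, for a broad class of rough flows [9].

This paper settles the questions of Ref. [4] for all N and d, and removes the assumption of axial symmetry. The starting point is that the one-loop matrices of all orders are restrictions of one elliptic operator, which has divergence form because the flow is incompressible.

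Section II defines the model and states the results. Section III derives the elliptic operator. Section IV proves the bounds, and Sec. V the uniaxial hierarchy. Section VI discusses the structure functions and constructs complex exponents. Section VII treats S_2 at finite ε, and Sec. VIII concludes.

## II. Definition of the model. Statement of the results

The scalar obeys ∂_tθ + v·∇θ = ν₀∇²θ + f. The Gaussian force f is white in time, has unit strength, and acts at the scale 1/m. The velocity is Gaussian with zero mean and

$$\langle v_i(t,x)v_j(0,0)\rangle=D_0\,\delta(t)\int\frac{dk}{(2\pi)^d}\,\frac{T_{ij}(k)\,e^{ik\cdot x}}{(k^2+m^2)^{(d+\varepsilon)/2}},\qquad 0<\varepsilon<2. \tag{1}$$

I call T *admissible* if it is a smooth, even, real symmetric function of k/|k|, with T(k)k = 0, and is positive definite on the vectors orthogonal to k. It is *uniaxial* if it is also invariant under all rotations and reflections that fix a unit vector n. The uniaxial class is the general model of Ref. [4]. Its main example is

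$$T=\bigl(1+\rho_1(n\cdot k)^2/k^2\bigr)P+\rho_2\,Pn\otimes Pn,\qquad P=1-k\otimes k/k^2. \tag{2}$$

From now on ⟨…⟩ denotes the average over the unit sphere, and K = ⟨T⟩. The matrix K is positive definite.

Let S_N(r) be the Nth moment of the scalar increment. Its anomalous exponents are the critical dimensions of the composite operators F(∇θ), where F is a homogeneous polynomial [3,4]. The polynomials of degree N form the *family* N. In the uniaxial case the operators (n·∇θ)^p|∇θ|^{N−p}, with p = N, N−2, …, mix among themselves. Their dimensions Δ[N,p] are labeled by continuation from the isotropic case, where p is the tensor rank.

Statements A–C concern the O(ε) terms of the dimensions. Statement D is exact in ε.

**A.** *For every admissible T and even N ≥ 2, the family N has a real, algebraically simple dimension Δ_N. It lies strictly below the real part of every other dimension in the families 1, …, N, and*

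$$-\frac{(d-1)\,N(N-2)}{2d}\,\varepsilon\;\le\;\Delta_N\;\le\;-\frac{N(N-2)}{2(d+2)}\,\varepsilon . \tag{3}$$

*For N ≥ 4 the right-hand inequality is an equality if and only if, for all vectors a,*

$$\Bigl\langle\frac{(a\cdot T(q)a)\,(q\cdot Ka)^2}{q\cdot Kq}\Bigr\rangle=\frac{(a\cdot Ka)^2}{d+2}. \tag{4}$$

*The infimum of Δ_N over uniaxial T exceeds the left-hand side of (3) by at most εN/2d.*

**B.** *If T is uniaxial, or if d = 2, all dimensions are real and there are no Jordan cells. For uniaxial T,*

$$\Delta[N,p]>\Delta[N,p']\quad\text{for }p>p', \tag{5}$$

*and for every integer i ≥ 1,*

$$\Delta[2i,0]>\Delta[2i+2,0],\qquad \Delta[2i+1,1]>\Delta[2i+2,0],\qquad \Delta[2i+1,1]>\Delta[2i+3,1]. \tag{6}$$

**C.** *Let d = 3. For each odd N ≥ 3 there is an admissible T, invariant under rotations about an axis, for which the dimensions of smallest real part in the family N are a nonreal conjugate pair. There are also admissible T with Jordan cells.*

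**D.** *Let 0 < ε < 2. For every admissible T, the equation for S_2 has no even zero mode of degree ζ with 0 < Re ζ ≤ 2−ε. If T is uniaxial, or if d = 2, all zero-mode exponents are real and there are no logarithms. For d = 3 there are admissible T arbitrarily close to P whose leading even nonconstant zero modes have nonreal exponents.*

## III. Renormalization and critical dimensions of composite operators

The power counting of Ref. [4] does not use axial symmetry. It shows that the diffusivity is renormalized, and that the family N receives counterterms only from families N′ ≤ N. The dimensions are therefore determined by the diagonal blocks.

The self-energy is given exactly by one loop:

$$\Sigma=-\tfrac12D_0J\,k\cdot Kk,\qquad J=C_dm^{-\varepsilon}/\varepsilon+O(1).$$

Here C_d is the area of the unit sphere divided by (2π)^d. The renormalized diffusivity must thus be a tensor ν. In minimal subtraction at the scale μ,

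$$\hat\nu\equiv\nu\mu^\varepsilon/D_0=\nu_0\mu^\varepsilon/D_0+C_dK/2\varepsilon .$$

As μ → 0 this tends to the fixed point C_dK/2ε.

Put a = ∇θ and ∂ = ∂/∂a. The divergent part of the one-loop diagram with an insertion of F(a) is (Sec. VI of Ref. [4], with q·νq in the propagators)

$$\frac{D_0J}{4}\Bigl\langle\frac{(a\cdot T(q)a)\,(q\cdot\partial)^2}{q\cdot\nu q}\Bigr\rangle F .$$

The anomalous dimension is the same average, with ν replaced by ν̂, multiplied by −C_d/4. The N gradients themselves contribute Nε/2. At the fixed point the matrix of dimensions is therefore

$$\Delta=\frac{\varepsilon}{2}\,(N-L)+O(\varepsilon^2),\qquad L=\Bigl\langle\frac{(a\cdot T(q)a)\,(q\cdot\partial)^2}{q\cdot Kq}\Bigr\rangle . \tag{7}$$

For the model (2) this is the matrix of Ref. [4]. For T = P, the eigenvalue of L on operators of degree N and rank l is [4]

$$\lambda^{\rm iso}(N,l)=\frac{1}{d+2}\Bigl[N(N+d)-\frac{d+1}{d-1}\,l(l+d-2)\Bigr]. \tag{8}$$

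*Normal form.* Take K^{1/2}a as the new variable a. Replace q by the unit vector along K^{1/2}q, and T by K^{−1/2}TK^{−1/2}. Transversality is preserved. Diagonalizing the new T gives a positive measure Ω on orthonormal pairs (u,q) such that

$$L=\int d\Omega\,(u\cdot a)^2(q\cdot\partial)^2,\qquad \int d\Omega\;u\otimes u=1,\qquad\int d\Omega=d. \tag{9}$$

Since u·q = 0, the operator has divergence form:

$$L=\partial_iA_{ij}\partial_j,\qquad A(a)=\int d\Omega\,(u\cdot a)^2\,q\otimes q .$$

Admissibility makes A(a) positive definite for a ≠ 0. Direct differentiation gives, for real s,

$$L|a|^s=s|a|^s+s(s-2)|a|^{s-4}Q(a),\qquad Q(a)=\int d\Omega\,(u\cdot a)^2(q\cdot a)^2. \tag{10}$$

Condition (4) now reads Q = |a|⁴/(d+2).

*Smoothing.* Any positive measure satisfying (9) can be approximated by admissible flows. To see this, symmetrize it under q → −q, average it over small rotations with a smooth weight invariant under conjugation by O(d), and add a small multiple of P to the resulting T. The symmetries of Ω are preserved, and the coefficients of L change arbitrarily little.

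*Integration by parts.* A vector field X that is homogeneous of degree 1−d has the same flux through all spheres centered at the origin. Hence

$$\langle\operatorname{div}X\rangle=0. \tag{11}$$

In particular, ⟨g Lf⟩ = ⟨f Lg⟩ when the degrees of f and g add up to −d.

## IV. Arbitrary anisotropy. Bounds on the leading dimensions

Let L act on smooth homogeneous functions of any real degree s. It is then a second-order elliptic operator with real coefficients on the sphere. By the Krein–Rutman theorem, exactly one of its eigenvalues, λ(s), has a positive eigenfunction f_s. This eigenvalue is real and algebraically simple, and it exceeds the real part of every other eigenvalue. Equations (10) and (11) give

$$\lambda(0)=0,\quad f_0=1;\qquad\lambda(2)=2,\quad f_2=|a|^2;\qquad\lambda(s)=\lambda(-d-s).$$

For even N, the functional F ↦ ⟨f_{−d−N}F⟩ is a left eigenvector of L on the family N. It is nonzero because it is positive on |a|^N. Thus λ(N) is an eigenvalue on that family, and Δ_N = ε[N−λ(N)]/2 is its lowest dimension.

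*Convexity.* The next step adapts the variational formula of Holland [10], in the form given by Nadin [11] for periodic operators. Dilations take the place of translations.

Put σ = s + d/2 > 0 and |X|_A² = X·AX. Let φ > 0 have degree −d/2, with ⟨φ²⟩ = 1. Define

$$E(\phi)=\langle|\nabla\phi|_A^2\rangle,\qquad B(\phi)=\inf_h\,\langle\phi^2|\nabla h|_A^2\rangle,$$

where h − ln|a| ranges over the smooth functions of degree zero. The function h = σ^{−1}ln(f_s/φ) is of this type. By (11),

$$\lambda(s)=\Bigl\langle\frac{\phi^2}{f_s}\,Lf_s\Bigr\rangle=\sigma^2\langle\phi^2|\nabla h|_A^2\rangle-E(\phi)\;\ge\;\sigma^2B(\phi)-E(\phi). \tag{12}$$

Now take φ = φ_s = (f_s g)^{1/2}, where g is a suitably normalized f_{−d−s}. Then

$$2\sigma\,\phi^2A\nabla h=A\,(g\nabla f_s-f_s\nabla g),$$

and this field has zero divergence. By (11), adding a function χ of degree zero to h increases ⟨φ²|∇h|_A²⟩ by exactly ⟨φ²|∇χ|_A²⟩. So h is the minimizer, unique up to a constant, and (12) is an equality. Therefore

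$$\lambda(s)=\max_\phi\,\bigl[(s+d/2)^2B(\phi)-E(\phi)\bigr]. \tag{13}$$

It follows that λ is a convex function of the variable s(s+d). It vanishes at s = 0, so the ratio

$$c(s)=\frac{\lambda(s)}{s(s+d)}$$

is nondecreasing for s > 0. Since c(2) = 1/(d+2), we obtain λ(N) ≥ N(N+d)/(d+2) for N ≥ 2. This is the right-hand inequality in (3). It is analogous to the parabolic bound on current fluctuations in stochastic thermodynamics [12].

*Different families.* The function λ(s) − s = s[(s+d)c(s) − 1] is strictly increasing for s ≥ 2. Every eigenvalue in a family N′, even or odd, has real part at most λ(N′). Hence Δ_N lies strictly below the real parts of all dimensions with 2 ≤ N′ < N. The family N′ = 1 has L = 0 and Δ = ε/2 > 0 ≥ Δ_N.

*The case of equality.* Suppose c(N) = c(2) for some N > 2. Then λ is affine in σ² on 0 ≤ s ≤ N. The line σ²B(φ₂) − E(φ₂) supports it at the interior point s = 2, so the two coincide on the whole interval.

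By (12), σ^{−1}ln(f_s/φ₂) is then the minimizer for φ₂ at every such s, and so is independent of s up to a constant. Comparing s = 0 with s = 2 gives φ₂ ∝ |a|^{−d/2}. Taking s = N then gives f_N ∝ |a|^N, and (10) yields Q = |a|⁴/(d+2). Conversely, if Q has this form, (10) shows that |a|^N is the positive eigenfunction, with the isotropic eigenvalue.

*The opposite bound.* For |a| = 1, orthonormality gives (q·a)² ≤ 1 − (u·a)². By (9) and the Cauchy–Schwarz inequality,

$$Q(a)\le1-\int d\Omega\,(u\cdot a)^4\le1-\frac1d .$$

Pairing (10) with the positive function f_{−d−N} gives λ(N) ≤ N + N(N−2)(1−1/d). This is the left-hand inequality in (3).

To test its sharpness, write a = zn + y with y ⊥ n. For a uniaxial flow define

$$\beta=\int d\Omega\,q_z^2,\qquad\eta=\int d\Omega\,q_z^2u_z^2,\qquad b=\frac{\beta-\eta}{d-1}>0. \tag{14}$$

Then A_{zz} = ηz² + by². For even N it follows that Lz^N ≥ ηN(N−1)z^N, and so λ(N) ≥ ηN(N−1). Now distribute the mass d uniformly over the pairs

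$$u=d^{-1/2}n+(1-1/d)^{1/2}e,\qquad q=(1-1/d)^{1/2}n-d^{-1/2}e,$$

where e is a unit vector orthogonal to n. This measure satisfies (9) and has η = 1 − 1/d. Smoothing it gives

$$\sup_T\lambda(N)\ge(1-1/d)N(N-1),$$

which is only N/d below the upper bound on λ(N). This completes the proof of A.

## V. Uniaxial anisotropy. Hierarchy of the critical dimensions

*Separation of variables.* The following construction will also be used at finite ε. Let G(x) be a smooth positive definite matrix on x ≠ 0, homogeneous of degree α > 0. Put

$$\kappa=d-2+\alpha,\qquad V=1/(x\cdot G^{-1}x).$$

Suppose there is a positive function R of degree one such that

$$G\nabla\ln R=Vx. \tag{15}$$

By Euler's identity it is enough that G∇R be parallel to x. For χ of degree zero, (15) gives ∇R·G∇χ = 0. Therefore

$$\operatorname{div}G\nabla(R^\zeta\chi)=R^\zeta V\,[\zeta(\zeta+\kappa)-H]\chi,\qquad H=-V^{-1}\operatorname{div}G\nabla . \tag{16}$$

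By (11),

$$\langle R^{-\kappa}V\,\bar\chi_1H\chi_2\rangle=\langle R^{-\kappa}\,\nabla\bar\chi_1\cdot G\nabla\chi_2\rangle. \tag{17}$$

Thus H is a nonnegative self-adjoint elliptic operator on the sphere, with weight R^{−κ}V.

The function R exists in two situations.

(i) *G is uniaxial.* The form VG^{−1}x·dx is invariant under dilations and equals 1 on the vector x. It is therefore d ln|x| plus a one-form on the sphere. Reflection symmetry removes the azimuthal components of the latter and leaves w(ϑ)dϑ, where ϑ ∈ [0,π] is the polar angle. This form is exact.

(ii) *d = 2 and G = ∫|k·x|^α k^⊥⊗k^⊥ dw(k)*, with w a positive measure on unit vectors. Then G is proportional to the cofactor matrix of the Hessian of Φ = ∫|k·x|^{α+2}dw. That Hessian maps x to (α+1)∇Φ. Hence G∇Φ is parallel to x, and R = Φ^{1/(α+2)} will do. In the plane, A always has this form, with k = u and α = 2.

Take G = A, so that κ = d. Equations (16) and (17) show that L, acting on degree N, is self-adjoint for the scalar product ⟨R^{−d−2N} f̄ g⟩. Its restriction to polynomials is therefore diagonalizable with real eigenvalues. This is the first assertion of B.

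*Ordering within a family.* On axisymmetric functions of degree s, L is a Sturm–Liouville operator in ϑ, with regularity conditions at the poles. Its eigenvalues λ₀(s) > λ₁(s) > … are simple. The eigenfunction for λ_p has exactly p zeros in (0,π), and its parity in z is (−1)^p.

The axisymmetric polynomials of degree N form an invariant space of dimension ⌊N/2⌋+1, which must be spanned by eigenfunctions. On the sphere they are polynomials in cos ϑ of degree at most N and parity (−1)^N. Only the indices p = N, N−2, … are compatible with this, and there are exactly ⌊N/2⌋+1 of them. Hence

$$\Delta[N,p]=\tfrac{\varepsilon}{2}\,[N-\lambda_p(N)]. \tag{18}$$

The uniaxial T form a convex set, and simple real eigenvalues cannot cross. So these labels agree with those continued from (8), and (5) follows. The rank loses its meaning at finite anisotropy, but p survives as the number of nodes.

*Ordering between families.* The first two inequalities in (6) are contained in A. The third needs a separate argument.

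The eigenvalue λ₁(s) is the maximum of the Rayleigh quotient of (16) over odd axisymmetric χ. That quotient is affine in s(s+d), so λ₁ is convex in s(s+d). Also λ₁(1) = 0, because Lz = 0. We shall show that

$$\lambda_1(3)>\lambda_*\equiv\frac{2(d+4)}{d+8}. \tag{19}$$

Between s = 1 and s = 3 the variable s(s+d) grows by 2(d+4). So (19) and convexity imply that the slope of λ₁ exceeds 1/(d+8) beyond s = 3. Between s = N ≥ 3 and s = N+2 the variable grows by at least 2(d+8). Therefore λ₁(N+2) − λ₁(N) > 2, which is the third inequality in (6).

To prove (19), use (9), (14) and u·q = 0 to obtain

$$Lz^3=6\eta\,z^3+6b\,zy^2,\qquad L(zy^2)=2(1-\eta)z^3+\Bigl(2-2b-\frac{8\eta}{d-1}\Bigr)zy^2 .$$

The characteristic polynomial is

$$\Pi(\lambda)=(\lambda-6\eta)\Bigl(\lambda-2+\frac{8\eta}{d-1}\Bigr)-2b(6-\lambda). \tag{20}$$

There are three cases.

1. Suppose 6η ≥ λ_*. Since η = Q(n) < 1, we have Π(6η) < 0, and so λ₁(3) > 6η ≥ λ_*.
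2. Suppose 6η < λ_* and η ≤ (d−1)/(d+8). Then the first product in (20) is nonpositive at λ_*, so Π(λ_*) < 0.
3. The remaining range is (d−1)/(d+8) < η < (d+4)/[3(d+8)], which is empty for d ≥ 4.
   - For d = 2, the first product is 48(1/5−η)(η−1/10) ≤ 0.12. Here β = 1, so b = 1−η > 4/5 and Π(λ_*) < 0.
   - For d = 3, the first product is 24(7/33−η)(η−2/11) < 0.01. The Cauchy–Schwarz inequality gives η² ≤ ∫q_z⁴dΩ ∫u_z⁴dΩ ≤ ∫q_z²(1−u_z²)dΩ = 2b. Hence 2b(6−λ_*) > (2/11)²(52/11) > 0.15, and again Π(λ_*) < 0.

This proves (19) and completes the proof of B.

*Weak anisotropy.* For a uniaxial flow, the tensor ∫q⊗q⊗u⊗u dΩ lies in the span of the six structures built from δ_{ij} and n [4]. Its contractions with them are d, 1, β, η and two zeros, and these determine it. Thus the O(ε) dimensions of the general uniaxial model, which contains two arbitrary functions, depend only on the two numbers β and η.

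In the original variables, η = ⟨(n·Tn)(n·q)²/(q·Kq)⟩. For the model (2),

$$d(d+2)K=(d-1)(d+2)+(d+1)\rho_1+\rho_2+[(d^2-2)\rho_2-2\rho_1]\,n\otimes n .$$

Expanding to first order gives

$$\delta\eta=\frac{(d-2)(d+1)\,\rho_3}{(d-1)(d+2)^2(d+4)},\qquad\rho_3=2\rho_1+d\rho_2 .$$

The first-order change of Q is linear and covariant in n⊗n. Moreover ⟨Q⟩ = 1/(d+2) for every flow. Hence

$$\delta Q=\frac{d\,\delta\eta}{d-1}\,|a|^2Y,\qquad Y=z^2-|a|^2/d .$$

Taking the Laplacian at a = n gives δβ = (d+4)δη. So the linear correction to every Δ[N,p] involves only ρ₃.

For p = 0, Eq. (10) shows that any change of the flow shifts λ(N) at first order by N(N−2)⟨δQ⟩ = 0. At second order the only intermediate state is |a|^{N−2}Y. The two matrix elements follow from (10) with s = N and s = −d−N. The level spacing from (8) is 2d(d+1)/[(d−1)(d+2)], and ⟨Y²⟩ = 2(d−1)/[d²(d+2)]. The result is

$$\frac{\Delta[N,0]}{\varepsilon}=-\frac{N(N-2)}{2(d+2)}-\frac{N(N-2)(N+d)(N+d+2)(d-2)^2(d+1)}{2d(d-1)^2(d+2)^4(d+4)^2}\,\rho_3^2+O(\rho^3). \tag{21}$$

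This proves, for all N, the dependence on ρ₃ alone and the absence of a linear term at p = 0, both conjectured in Ref. [4]. As a check, (21) reproduces the ρ₃² coefficients computed there for N = 4, 6 and 8.

## VI. Operator product expansion and anomalous scaling

According to the OPE [3,4], the inertial-range structure functions have the form

$$S_N(r)=D_0^{-N/2}r^{N(1-\varepsilon/2)}\sum_\Delta C_\Delta(r/|r|)\,(mr)^\Delta+\dots,$$

where the sum runs over the families N′ ≤ N. By A, the leading term of an even function is a single real power for any anisotropy. For example, in d = 3 the flatness behaves as (mr)^{Δ₄}, with

$$-8\varepsilon/3\le\Delta_4\le-4\varepsilon/5 .$$

Uniaxial flows realize every value in (−2ε, −4ε/5]. They also show that the O(ε) anomaly need not vanish as d → ∞, although it does so for isotropic flows.

Four further points deserve comment. The first two prove C.

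(i) *Complex leading dimensions.* Let d = 3 and let N ≥ 3 be odd. Start from a measure with q uniformly distributed in the plane orthogonal to n. Put mass 2 on u in that plane and mass 1 on u = ±n. Then

$$L=L_\perp+\tfrac12z^2\nabla_y^2,$$

where L_⊥ is the isotropic planar operator.

Use the basis of polynomials with degree M in y, degree N−M in z, and azimuthal number j. In this basis L is triangular. By (8), its eigenvalues are [M(M+2) − 3j²]/4. The largest has M = N and j = ±1, and it is simple in each of these two sectors. These properties persist after a sufficiently small smoothing.

Now add to T the term τT′, where

$$T'(q)=(n\cdot q)\,\bigl[Pn\otimes(n\times q)+(n\times q)\otimes Pn\bigr],\qquad|q|=1 .$$

It is even, symmetric and transverse, so the flow stays admissible for small τ. It is invariant under rotations about n, and it changes sign under reflection in a plane containing n. Consequently ⟨T′⟩ = 0. Such a term is allowed when n is an axial vector, such as an angular velocity.

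The azimuthal average in (7) gives

$$\delta L=\tau C\,\partial_\varphi\,(y\cdot\partial_y-1-4z\partial_z),\qquad C=\Bigl\langle\frac{q_z^2(1-q_z^2)^2}{2\,q\cdot Kq}\Bigr\rangle>0,$$

where φ is the azimuth of a. The operator multiplying τC is diagonal in the above basis, with entries ij[M−1−4(N−M)].

For the triangular L, the first-order shift of the top eigenvalues, divided by τC, is therefore ±i(N−1). This ratio depends continuously on L, so it stays nonreal after a small smoothing. For small τ ≠ 0 the lowest dimensions of the family are then a nonreal conjugate pair.

If the forcing excites these operators, their contribution to S_N contains the factor cos(φ + Im Δ ln mr + const), with φ now the azimuth of r. The preferred direction of the odd moment turns about n as the scale decreases.

(ii) *Jordan cells.* For 0 ≤ t ≤ 1 the operator

$$L=a_1^2\partial_2^2+a_2^2\partial_3^2+a_3^2\bigl[t\,\partial_1^2+(1-t)\,\partial_2^2\bigr]$$

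has the form (9). On diagonal quadratic forms modulo |a|², L/2 is a nonscalar 2×2 matrix with characteristic polynomial x² + x + t. Its discriminant changes sign at t = 1/4. A small smoothing preserves the invariant subspace, the sign change and the nonscalar character. Some admissible flow in the family therefore has a Jordan cell.

(iii) *Higher orders in ε.* The mixing matrix of the axisymmetric operators is real at every order. By (5), its O(ε) coefficient has a simple real spectrum. All Δ[N,p] are therefore distinct real power series in ε. In a uniaxial flow, no order of the expansion produces a complex Δ[N,p] or a Jordan cell in this matrix.

(iv) *Finite correlation time.* For an incompressible Gaussian velocity with real symmetric spectral density D(ω,q), both one-loop diagrams keep the form used in Sec. III, with

$$T(q)\propto(q\cdot\nu q)\int\frac{D(\omega,q)\,d\omega}{\omega^2+(q\cdot\nu q)^2},\qquad|q|=1 .$$

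At a nontrivial fixed point ν is again proportional to ⟨T⟩. Hence (7) holds with ε replaced by the anomalous dimension γ_ν* of the diffusivity. Whenever γ_ν* > 0 and this T is admissible, the bounds (3) and statement B apply. This covers the nontrivial scaling regimes of Ref. [7].

## VII. Exact results for the second-order structure function

In the inertial range S_2 satisfies the closed equation [1,4]

$$\mathcal MS_2=2/D_0,\qquad\mathcal M=\partial_iS_{ij}\partial_j,\qquad S(r)=\text{const}\,\langle T(q)\,|q\cdot r|^\varepsilon\rangle . \tag{22}$$

The matrix S is divergence free. It is smooth and positive definite for r ≠ 0. A *zero mode* is a nonzero homogeneous function Z of complex degree ζ that is smooth and satisfies 𝓜Z = 0 for r ≠ 0. An even zero mode with Re ζ > 0 contributes a relative correction (mr)^{ζ−2+ε} to S_2. Throughout this section κ = d−2+ε.

*All corrections are subleading.* Suppose Z is an even zero mode with 0 < Re ζ ≤ 2−ε. Its Fourier transform Ẑ is smooth for k ≠ 0 and has degree −d−ζ. Since Z is even and 0 < Re ζ < 2,

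$$Z(r)=-\int\frac{dk}{(2\pi)^d}\,(1-\cos k\cdot r)\,\hat Z(k). \tag{23}$$

For k ≠ 0, the equation 𝓜Z = 0 becomes

$$\text{p.v.}\int dk'\,W(k,k')\,[\hat Z(k')-\hat Z(k)]=0,\qquad W=\frac{k\cdot T(k-k')\,k}{|k-k'|^{d+\varepsilon}} . \tag{24}$$

Transversality makes W symmetric, and W > 0 unless k and k′ are parallel. The integral converges at both ends, because W = O(|k′|²) at the origin and W = O(|k′|^{−d−ε}) at infinity.

We test (24) against a power of the spectrum, as is done on the lattice in Ref. [9]. We then symmetrize using scale invariance, as in the Zakharov transformation of wave turbulence [13]. Put

$$\gamma=\frac{d+2-\varepsilon}{d+\operatorname{Re}\zeta}\ge1,\qquad g=|\hat Z|^{\gamma-2}\hat Z,$$

with g = 0 where Ẑ = 0. With this choice of γ, the function

$$I(k,k')=W(k,k')\,\bar g(k)\,[\hat Z(k')-\hat Z(k)]$$

is homogeneous of degree −2d. So the measure I dk dk′ is invariant under dilations.

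Remove the region |k−k′| ≤ δ max(|k|,|k′|), which is symmetric and dilation invariant. The remaining integral modulo dilations converges absolutely. It can be evaluated on either of the sections |k| = 1 and |k′| = 1, and is therefore unchanged when the arguments of I are exchanged.

For |k| = 1, the removed region differs from a ball of radius δ by a shell of thickness O(δ²). That shell contributes O(δ^{2−ε}). By (24), the integral thus tends to zero as δ → 0. Symmetrizing gives

$$\int_{|k|=1}\int dk'\;W\,\operatorname{Re}\Bigl\{\overline{[g(k')-g(k)]}\,[\hat Z(k')-\hat Z(k)]\Bigr\}=0 . \tag{25}$$

The integrand is nonnegative because |·|^γ is convex. This justifies the limit, and it forces the integrand to vanish almost everywhere.

If γ > 1, strict convexity makes Ẑ constant, which contradicts its degree. If γ = 1, then Ẑ has constant phase. In that case ζ is real, and by (23) we may take Z > 0 for r ≠ 0. Applying (11) to the field Z^{−1−κ/ζ}S∇Z gives

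$$\langle Z^{-2-\kappa/\zeta}\,\nabla Z\cdot S\nabla Z\rangle=0,$$

which is impossible. So no such zero mode exists.

By the Fredholm alternative on the sphere, (22) therefore has exactly one even solution of degree 2−ε. Every even zero mode with Re ζ > 0 is smaller than this solution by a power of r as r → 0. The angular shape of the leading term of S_2 is thus independent of the forcing, for all ε and all admissible T.

*Real exponents.* If T is uniaxial, or if d = 2, the matrix G = S falls under case (i) or (ii) of Sec. V, with α = ε. By (16), the zero modes are exactly the functions R^ζχ with

$$H\chi=\zeta(\zeta+\kappa)\chi .$$

Since H ≥ 0, the exponent ζ is real and 2ζ+κ ≠ 0.

A logarithmic solution R^ζ(χ ln R + χ₁) would require

$$(2\zeta+\kappa)\chi=[H-\zeta(\zeta+\kappa)]\chi_1 .$$

Taking the scalar product with χ rules this out.

In the uniaxial case, Sturm–Liouville theory also shows that the nonnegative axisymmetric exponents ζ_l are simple and are ordered by their number of nodes l. The even ones satisfy

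$$2-\varepsilon<\zeta_2<\zeta_4<\cdots . \tag{26}$$

*Oscillations at weak anisotropy.* Let d = 3, and normalize the isotropic tensor as

$$S^0=r^\varepsilon\,[(2+\varepsilon)-\varepsilon\,r\otimes r/r^2].$$

On a function of degree ζ and angular momentum l, the corresponding operator produces the factor

$$2\zeta(\zeta+1+\varepsilon)-(2+\varepsilon)\,l(l+1). \tag{27}$$

The leading even nonconstant level has l = 2 and is fivefold degenerate. For it, ξ = ζ−2 satisfies ξ(ξ+5+ε) = ε.

Perturb the operator by τ𝓜′, where

$$\mathcal M'=|x_2|^\varepsilon\partial_1^2+|x_3|^\varepsilon\partial_2^2+|x_1|^\varepsilon\partial_3^2$$

describes three shear flows. It is invariant under sign changes and cyclic permutations of the coordinates. This group splits the level into three inequivalent irreducible parts. They are the triplet x_ix_j with i ≠ j, the harmonic

$$U=x_1^2+e^{2\pi i/3}x_2^2+e^{-2\pi i/3}x_3^2,$$

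and its conjugate Ū. The three shears contribute equally to the shift of U, and ⟨|U|²⟩ = 2/5. To first order,

$$\delta\zeta_U=-\frac{15\,\tau}{4(2\zeta+1+\varepsilon)}\,\bigl\langle\bar U\,|x_2|^\varepsilon\,\partial_1^2(r^\xi U)\bigr\rangle .$$

On the unit sphere,

$$\partial_1^2(r^\xi U)=2+4\xi x_1^2+\xi U+\xi(\xi-2)x_1^2U .$$

Let [F] denote (1+ε)(3+ε)(5+ε)(7+ε)⟨|x₂|^εF⟩. The elementary spherical moments give

$$[\bar U]=-\tfrac12\varepsilon(1+i\sqrt3)(5+\varepsilon)(7+\varepsilon),\qquad[x_1^2\bar U]=\tfrac12(4-\varepsilon-i\sqrt3\,\varepsilon)(7+\varepsilon),$$

$$[\,|U|^2]=(6+2\varepsilon+\varepsilon^2)(7+\varepsilon),\qquad[x_1^2|U|^2]=14+\varepsilon^2 .$$

Using ξ(ξ+5+ε) = ε, we arrive at

$$\delta\zeta_U=\frac{15\,\tau\varepsilon}{4(1+\varepsilon)(3+\varepsilon)(5+\varepsilon)}\left\{\frac{3(7+4\varepsilon)}{(7+\varepsilon)(2\zeta+1+\varepsilon)}+i\sqrt3\right\}. \tag{28}$$

Both the real and the imaginary part are nonzero for every ε in (0,2).

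The sum of the five shifts is a trace, so it depends only on the rotational average of 𝓜′. That average is a multiple of the isotropic operator, which annihilates the level. The sum therefore vanishes, and the triplet moves by −(2/3)Re δζ_U. For τ < 0, the complex pair has the smaller real part.

It remains to make the flow admissible. Smoothing 𝓜′ as in Sec. III preserves its symmetry and changes (28) arbitrarily little. The perturbed T is then admissible for small |τ|.

No other exponent can overtake the pair. In any vertical strip, outside fixed neighborhoods of its roots, the modulus of (27) is at least const·(1+|ζ|²+l²). A small second-order perturbation therefore leaves the operator invertible there. The simple root ζ = 0 does not move, since constants remain solutions. This completes the proof of D.

Equation (28) also provides a check of (7). As ε → 0 it gives

$$\delta\zeta_U=\tau\varepsilon\,(3/20+i\sqrt3/4).$$

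In the RG calculation, the same perturbation mixes into the isotropic L a fraction τ/2 of a cyclic operator like that of Sec. VI(ii) with t = 1. On U and Ū the isotropic dimension is 6ε/5, and the cyclic dimensions are (3 ± i√3)ε/2. The shift is τ/2 times their difference, in agreement with the zero-mode result.

## VIII. Conclusion

Small-scale anisotropy makes the anomalous exponents nonuniversal, but at order ε the leading even exponents are confined to the universal interval (3). The isotropic flow is the least intermittent one. This follows from the convexity property (13), which comes from incompressibility, together with the exact value Δ₂ = 0.

The hierarchy observed in Ref. [4] holds for all orders, all dimensions and all uniaxial flows. Its origin is the separation of variables (16), which also explains why the search in Ref. [5] found no oscillations or logarithms. When the mirror symmetry is removed, the leading even exponents remain real, while the leading odd exponents can be complex.

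For N > 2 these are statements about the coefficients of the ε expansion, and their link to the structure functions is the standard RG and OPE argument. For S_2 they hold at every ε in (0,2). Two questions remain open: the optimal lower bound in (3) at fixed N and d, and whether isotropy is still extremal at finite ε.
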